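\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\NE}{{\nearrow}}
\newcommand{\NW}{{\nwarrow}}
\newcommand{\SW}{{\swarrow}}
\newcommand{\SE}{{\searrow}}
\newcommand{\toR}{{\curvearrowright}}
\newcommand{\toL}{{\curvearrowleft}}
\newcommand{\plug}{{\circlearrowleft}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rel}[1]{\mathrel{#1}}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\qs}{q_{\mathrm{start}}}
\newcommand{\qf}{q_{\mathrm{finish}}}

\begin{document}
\sloppy

\title{A short proof that nondeterministic tree-walking automata
are not closed under complementation}
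\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short self-contained proof is given
for the theorem of Martynova and Okhotin (ICALP 2025)
that nondeterministic tree-walking automata cannot be complemented.
The witness language is theirs,
but the tree that deceives an automaton for the complement is different.
Its fault is a large subtree,
of such a size that jumping over it keeps a periodic computation in phase.
The results of Boja\'nczyk and Colcombet that the original argument imports
are proved here, to the extent that they are needed.
\end{abstract}

\section{Introduction}

A tree-walking automaton, a model going back to Aho and Ullman~\cite{AU},
is a finite-state device with one head that moves along the edges of an input tree.
Lower bounds for it are hard to obtain,
because the head may return to any part of the tree many times.
Boja\'nczyk and Colcombet developed a method for such bounds,
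and showed that nondeterministic tree-walking automata (NTWA)
cannot be determinized~\cite{BCdet}
and miss some regular tree languages~\cite{BCreg}.
Separations for automata with pebbles followed
in the work of Boja\'nczyk et al.~\cite{BSSS}.

Deterministic tree-walking automata can be complemented,
as shown by Muscholl et al.~\cite{MSS}.
For NTWA the question was settled, in the negative, by Martynova and Okhotin~\cite{MO},
whose proof appears to be the only one so far.
They show that an NTWA cannot verify that the marked leaves of a tree form a comb.
To this end, a periodic computation on a comb is carried over
to a comb with a small fault: two marked leaves in place of one tooth.
The steps of the computation are shrunk or stretched
according to their position relative to these two leaves.
This puts the computation out of phase,
and a further argument restores the phase.
The proof also relies on several results from~\cite{BCdet,BCreg}.

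This paper proves the same theorem, for the same language, from the definitions.
Three changes make the argument short.
\begin{itemize}
\item
The fault is large: one tooth is replaced with a whole comb of $N+1$ marked leaves,
where $N$ is a multiple of every relevant period.
Then a forward step either lands exactly where it should,
or overshoots by exactly $N$ leaves, which only saves a whole number of periods.
\item
All backward steps are shortened in advance, after which they work on every tree.
The resulting cycle is \emph{inserted} into the original computation,
so the change in its period does no harm.
Thus no shift ever has to be tracked or corrected.
\item
The two facts needed about individual steps
both follow from one observation, Lemma~\ref{l:recurrent}(a).
In particular, it gives a one-paragraph proof
of the dichotomy that is imported in~\cite{MO} from~\cite[Prop.~5.6]{BCreg}.
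\end{itemize}

The rest of the framework is inherited.
Patterns, the elements $\Delta_0,\Delta_1,\Delta_2$, the arrow notation
and the use of time reversal are due to Boja\'nczyk and Colcombet.
The language, the form of the Main Lemma, the division into steps,
and the ideas that backward steps can be shortened
and that forward steps can be analysed through repeated states
are due to Martynova and Okhotin.

\section{Trees and tree-walking automata}

Trees are finite, their nodes are labelled with symbols of an alphabet $\Sigma$,
and every node is either a leaf or has a left and a right child.
They are written as terms, such as $b(a,b)$.
The \emph{type} of a node tells whether it is the root, a left child or a right child,
and whether it is a leaf.

\begin{definition}[as in~\cite{BCreg,MO}]
An NTWA is a tuple $A=(\Sigma,Q,Q_0,\delta,F)$,
with a finite set of states $Q$,
initial and accepting states $Q_0,F\subseteq Q$,
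and transitions
$\delta\subseteq(Q\times\Sigma\times\mathrm{Types})^2\times\{\pm1,\pm2\}$.
A transition lists the state, the label and the type before and after a move,
and the direction of the move: $+i$ to the $i$-th child, or $-i$ from the $i$-th child to its parent.
A \emph{computation} is a finite sequence of configurations (state, node)
linked by zero or more transitions.
A tree is accepted if some computation leads
from an initial state at the root to an accepting state at the root.
\end{definition}

Swapping the two triples and negating the direction in every transition
gives the \emph{reversed automaton} $A^R$.
Its computations are those of $A$ read backwards.

\section{Separating language}

Let $\Sigma=\{a,b\}$, and let $u_1,u_2,\ldots$ be the $a$-labelled leaves of a tree, from left to right.
The language $L$ of~\cite{MO} consists of the trees in which
$\lca(u_i,u_{i+1})=\lca(u_i,u_{i+1},u_{i+2})$ for some $i$,
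where $\lca$ is the lowest common ancestor.
Equivalently, for some $i\geqslant1$,
some subtree contains $u_{i+1}$ and $u_{i+2}$, but not $u_i$.

\begin{theorem}[Martynova and Okhotin~\cite{MO}]\label{t:main}
The language $L$ is recognized by an NTWA, and its complement is not.
\end{theorem}

The first part is proved as in~\cite{MO}, except that counting modulo $2$ suffices.
The automaton traverses the tree depth-first from left to right.
It remembers the parity of the number $i$ of $a$-leaves passed, and whether $i\geqslant1$.
On entering some subtree with $i\geqslant1$, it may abandon the traversal
and descend nondeterministically to an $a$-leaf $u_j$ of this subtree.
From there it traverses the tree from right to left, ending at the root,
and thus finds the parity of $j$.
It accepts if $j-i$ is even.

The $a$-leaves of the chosen subtree begin with $u_{i+1}$.
So a suitable $u_j$ exists if and only if this subtree contains $u_{i+1}$ and $u_{i+2}$,
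and the automaton recognizes $L$.

For the second part, fix any NTWA $A$ over $\{a,b\}$, with $n\geqslant1$ states.
Trees $T\notin L$ and $T'\in L$ will be constructed,
such that if $A$ accepts $T$, then it accepts $T'$.

\section{The tools of Boja\'nczyk and Colcombet, with proofs}

\begin{definition}
A \emph{pattern} is a tree over $\{a,b,*\}$ with more than one node,
in which all internal nodes are labelled with $b$
and all $*$-leaves are left children.
Its \emph{ports} are the root (port $0$)
and the $*$-leaves (\emph{leaf ports} $1,2,\ldots$, from left to right).
Its \emph{rank} is the number of leaf ports.
\end{definition}

Patterns are composed by substitution into leaf ports, written $\Delta[\Delta',\ldots]$.
On a pattern, the automaton perceives every port as an internal left child labelled with $b$,
which is what a port becomes when two patterns are joined at it.

Let $\delta_\Delta$ be the set of all $(p,i,q,j)$,
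such that some computation on $\Delta$ leads from state $p$ at port $i$ to state $q$ at port $j$.
Unlike in~\cite{BCreg,MO}, it may visit ports on the way.
Patterns of the same rank are \emph{equivalent}, $\Delta\equiv\Delta'$,
if $\delta_\Delta=\delta_{\Delta'}$.
There are finitely many classes of each rank.

If $\delta_\Delta\subseteq\delta_{\Delta'}$,
and a subpattern $\Delta$ is replaced with $\Delta'$,
then every computation whose ends are not strictly inside $\Delta$ can be reproduced:
one replaces each of its maximal stretches along the edges of $\Delta$.
In particular, equivalence respects composition.

\begin{lemma}[cf.~{\cite[Lemma~3.1]{BCreg}}]\label{l:elements}
There are patterns $\Delta_0,\Delta_1,\Delta_2$ of ranks $0,1,2$, without labels $a$,
such that every pattern of rank $i\leqslant2$ composed of them is equivalent to $\Delta_i$.
\end{lemma}
\begin{proof}
Let $B_0=b(b,b)$ and $B_{i+1}=b(B_i,b(B_i,b))$.
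Then $B_i\equiv B_j$ for some $i<j$.
Put $\Delta_0=B_i$.
Cutting two copies of $B_i$ out of $B_j$
leaves a pattern $X$ of rank $2$ with $X[\Delta_0,\Delta_0]\equiv\Delta_0$.

The classes of $\ell=X[*,\Delta_0]$ and $r=X[\Delta_0,*]$
generate a finite semigroup $S$ under substitution,
and $f[\Delta_0]\equiv\Delta_0$ for all $f\in S$.
Choose an idempotent $e\in S$ with $eSe$ as small as possible.
Every element of $eSe$ has an idempotent power $f$.
By minimality, $fSf=eSe\ni e$, and hence $e=fe=f$.
So $eSe$ is a group,
and there are $g,h\in eSe$ with $e\ell g=erh=e$.

Taking representatives, put $\Delta_1=e$ and $\Delta_2=e[X[g,h]]$.
Then $\Delta_2[*,\Delta_0]\equiv\Delta_2[\Delta_0,*]\equiv\Delta_1$,
and attaching $\Delta_1$ to any port of $\Delta_0$, $\Delta_1$ or $\Delta_2$ does not change its class.
The lemma follows by induction on the number of patterns composed.
\end{proof}

These three patterns and $\Delta_a=\Delta_1[b(a,b)]$ are called \emph{elements}.
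Each element \emph{absorbs} $\Delta_1$:
attaching $\Delta_1$ to any of its ports gives an equivalent pattern.
From now on, a \emph{composition} is a pattern composed of elements,
and its \emph{joints} are the ports of these elements.
An element $\Delta_0$ is also called a \emph{plug}.

\begin{definition}
A composition $\Delta$ is \emph{padded} by attaching $\Delta_1$ to each of its ports, including the root.
A \emph{transfer} in $\Delta$ is a computation on the padded $\Delta$
that begins and ends at joints of $\Delta$.
The existence of a transfer is denoted by $(p,x)\to(q,y)$.
\end{definition}

Two rules will be used throughout.
First, equivalent compositions have transfers between the same configurations at their ports.
Secondly, \emph{a transfer in a part of a composition can be reproduced in the whole composition},
because the padding of that part can be split off from the adjacent elements, which absorb $\Delta_1$.

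The following relations on $Q$ consist of the pairs (first state, last state)
of transfers between the indicated ports of a single element.
\[
\begin{array}{c|c|cc|cccccc}
\text{element} & \Delta_0 & \multicolumn{2}{c|}{\Delta_1} & \multicolumn{6}{c}{\Delta_2}\\
\hline
\text{from port} & 0 & 1 & 0 & 1 & 2 & 0 & 0 & 1 & 2\\
\text{to port}   & 0 & 0 & 1 & 0 & 0 & 1 & 2 & 2 & 1\\
\hline
\text{relation} & \plug & \up & \down & \NE & \NW & \SW & \SE & \toR & \toL
\end{array}
\]
Also, $p\rel{\eps}q$ means that a computation on $\Delta_1[\Delta_1[*]]$
leads from $p$ to $q$, beginning and ending at the middle joint.
Relations are multiplied from left to right:
thus, $p\rel{\NW\toR}q$ means that $p\rel{\NW}r\rel{\toR}q$ for some $r$.

\begin{lemma}[cf.~{\cite[Lemma~3.3]{BCreg}}, {\cite[Lemma~4]{MO}}]\label{l:path}
Let $x,y$ be joints in a composition of elements $\Delta_1$ and $\Delta_2$.
Then $(p,x)\to(q,y)$ if and only if
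$(p,q)$ is in the product of the arrows along the simple path from $x$ to $y$.
For $x=y$, this product is replaced with $\eps$.
\end{lemma}
\begin{proof}
A joint $z$ cuts the padded composition in two parts; let $H$ be either of them.
Computations from $z$ to $z$ inside $H$ achieve the same changes of state
as they would if $H$ were a single $\Delta_1$.
They achieve no fewer, since $H$ absorbs $\Delta_1$ at $z$.
They achieve no more, since plugging all leaf ports of $H$ but one,
with $z$ remaining a port, makes $H$ equivalent to $\Delta_1$.

Replacing both sides of $x$ with $\Delta_1$ settles the case $x=y$.
Replacing everything beyond each port of an element
shows that the transfers between its ports are described by its arrows.
Finally, a transfer from $x$ to $y$ splits
at its first visits to the joints of the simple path,
and, conversely, transfers can be concatenated.
\end{proof}

\begin{lemma}\label{l:rules}
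The relations have the following properties.
\begin{enumerate}
\item[(a)]
A factor $\up$ can be inserted or deleted
before $\up,\NE,\NW,\toR,\toL$ and after $\NE,\NW$.
A factor $\down$ can be inserted or deleted after $\down,\SW,\SE,\toR,\toL$.
\item[(b)]
Each of $\NE$, $\NW$, $\toR\plug\NW$, $\toL\plug\NE$ is contained in $\up$,
and $\SW$, $\SE$ are contained in $\down$.
\item[(c)]
Each of $\toR\plug\toL$, $\toL\plug\toR$, $\up\eps\down$ is contained in $\eps$.
\item[(d)]
Each of $\eps$, $\plug\plug$, $\down\plug\up$ is contained in $\plug$.
\item[(e)]
If $y$ is the root of a plug in a composition without $\Delta_a$,
and $(p,y)\to(q,y)$, then $p\rel{\plug}q$.
\item[(f)]
If $p\rel{\up}q$, then $p\rel{\up}t\rel{\up}t\rel{\up}q$ for some $t$.
The same holds for $\down$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma~\ref{l:path} to an element with $\Delta_1$ attached.
The products in (b) and (c) describe transfers between ports of
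$\Delta_2[*,\Delta_0]$, $\Delta_2[\Delta_0,*]$ or $\Delta_1$,
all of which are equivalent to $\Delta_1$.
Those in (d) describe transfers from the root to the root of $\Delta_1[\Delta_0]\equiv\Delta_0$.
For (e), plug all leaf ports;
then everything outside the subtree of $y$, with the padding, is equivalent to $\Delta_1$.
For (f), write $\up=\up^{n+2}$;
two of the $n+1$ intermediate states coincide.
\end{proof}

The next lemma is the key to the analysis of single steps.
Its part (a) says that if a state can climb, but only by visiting the plug on one side,
then it can move to that plug and be in the same state there.
Part (b) is a form of~\cite[Prop.~5.6]{BCreg}.

\begin{lemma}\label{l:recurrent}
If $t\rel{\up}t$, then
\begin{enumerate}
\item[(a)]
$t\rel{\NE}t$ or $t\rel{\toR\plug}t$; \ and also, $t\rel{\NW}t$ or $t\rel{\toL\plug}t$;
\item[(b)]
$t\rel{\NE}t$ or $t\rel{\NW}t$.
\end{enumerate}
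If $t\rel{\down}t$, then
\begin{enumerate}
\item[(c)]
$t\rel{\SE}t$ or $t\rel{\plug\toR}t$;
\item[(d)]
$t\rel{\SW}t$ or $t\rel{\SE}t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a)
In $\Delta_2[*,\Delta_0]\equiv\Delta_1$,
take a transfer from $t$ at the leaf port to $t$ at the root.
If it avoids the root of the plug, then $t\rel{\NE}t$.
Otherwise, cutting it at the first and the last visits to that node
gives $t\rel{\toR\plug\NW}t$, by Lemma~\ref{l:rules}(e).
By Lemma~\ref{l:rules}(a,b,d),
$\toR\plug\NW\subseteq\toR\down\plug\up\subseteq\toR\plug$.
The second statement is obtained from $\Delta_2[\Delta_0,*]$ in the same way.

(b)
Suppose that neither holds. Then $t\rel{\toL\plug}t$ by (a).
In $\Delta_2[*,\Delta_2[\Delta_0,\Delta_0]]\equiv\Delta_1$,
take a transfer from $t$ at the leaf port to $t$ at the root.
It visits the root of some plug,
for otherwise $t\rel{\NE}t$ by Lemma~\ref{l:path}.
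Let $(r,y)$ be the last such visit.
The plug at $y$ is not used before the first visit to $y$,
and removing it leaves a composition equivalent to $\Delta_2$.
Hence $t\rel{\toR\plug}r$, by Lemma~\ref{l:rules}(e).
After $(r,y)$ no plug is used, so, by Lemma~\ref{l:path}, for some state $s$,
\[
	r\rel{\NW}s\rel{\NW}t \qquad\text{or}\qquad r\rel{\NE}s\rel{\NW}t .
\]
In the first case, $t\rel{\toR\plug\NW}s$.
In the second case,
\[
	t\rel{\toL\plug}t\rel{\toL\plug}t\rel{\toR\plug}r\rel{\NE}s,
\]
and $\toL\plug(\toL\plug\toR)\plug\NE\subseteq\toL\plug\NE$ by Lemma~\ref{l:rules}(c,d).
In both cases $t\rel{\up}s$, by Lemma~\ref{l:rules}(b).
Then $t\rel{\up}s\rel{\NW}t$ gives $t\rel{\NW}t$, a contradiction.

(c,d)
The automaton $A^R$ defines the same equivalence of patterns as $A$,
so the same elements serve for it.
Apply (a) and (b) to $A^R$.
\end{proof}

\section{Patterns $C_k$ and $C'$}

The \emph{comb} $C_m$ is the chain of $m$ copies of $\Delta_2[*,\Delta_a]$; it has rank $1$.
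Let
\[
	k=n(n+1), \qquad N=(nk^2)!, \qquad
	C'=C_k\big[\Delta_2\big[\,C_{N-1}[*],\ C_N[\Delta_a]\,\big]\big].
\]
Here $C_k$ is the \emph{correct pattern}, $C'$ is the \emph{faulty pattern},
and the subtree $C_N[\Delta_a]$ is the \emph{fault}; see Figure~\ref{f:patterns}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,every node/.style={font=\small}]
\begin{scope}[yshift=1.2cm]
\draw (0,0) node[below] {$*$} -- (1.4,1.4);
\draw[dotted,thick] (1.4,1.4) -- (1.9,1.9);
\draw (1.9,1.9) -- (2.6,2.6);
\draw (0.5,0.5) -- (0.9,0.1) node[right] {$v_1$};
\draw (1.1,1.1) -- (1.5,0.7) node[right] {$v_2$};
\draw (2.2,2.2) -- (2.6,1.8) node[right] {$v_k$};
\end{scope}
\begin{scope}[xshift=5cm]
\draw (0,0) node[below] {$*$} -- (0.8,0.8);
\draw[dotted,thick] (0.8,0.8) -- (1.4,1.4);
\draw (1.4,1.4) -- (3.9,3.9);
\draw[dotted,thick] (3.9,3.9) -- (4.4,4.4);
\draw (4.4,4.4) -- (5.1,5.1);
\draw (0.5,0.5) -- (0.9,0.1) node[right] {$v_1$};
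\draw (1.7,1.7) -- (2.1,1.3) node[right] {$v_{N-1}$};
\draw (3.7,3.7) -- (4.1,3.3) node[right] {$v_{2N+1}$};
\draw (4.7,4.7) -- (5.1,4.3) node[right] {$v_{2N+k}$};
\draw (3,3) -- (6,2) -- (5.6,1.6);
\draw[dotted,thick] (5.6,1.6) -- (5.1,1.1);
\draw (5.1,1.1) -- (4.3,0.3) node[below] {$v_N$};
\draw (4.8,0.8) -- (5.2,0.4) node[right] {$v_{N+1}$};
\draw (6,2) -- (6.4,1.6) node[right] {$v_{2N}$};
\end{scope}
\end{tikzpicture}
\caption{(left) $C_k$; (right) $C'$.
Every branching is an element $\Delta_2$, and every $v_x$ is the root of an element $\Delta_a$.}
\label{f:patterns}
\end{figure}

In each pattern, let $v_1,v_2,\ldots$ be the roots of the elements $\Delta_a$, from left to right.
Removing these elements leaves the \emph{skeleton},
a composition of elements $\Delta_2$, to which Lemma~\ref{l:path} applies.
The joints on the path from the leaf port of $C_k$ to its root are denoted by $w_0,\ldots,w_k$.
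In $C'$, the fault contains $v_N,\ldots,v_{2N}$.
Since $N>k$, the pattern $C'$ has a \emph{bottom copy} of $C_k$, with $v_1,\ldots,v_k$,
and a \emph{top copy}, with $v_{2N+1},\ldots,v_{2N+k}$.

\begin{mainlemma}
$\delta_{C_k}\subseteq\delta_{C'}$.
\end{mainlemma}

This implies Theorem~\ref{t:main}.
The tree $T=b(C_k[\Delta_0],b)$ is not in $L$,
because the subtree of $w_{i+1}$ contains $u_i$ and $u_{i+1}$, but not $u_{i+2}$.
The tree $T'=b(C'[\Delta_0],b)$ is in $L$,
because the fault contains $u_N$ and $u_{N+1}$, but not $u_{N-1}$.
By the Main Lemma, if $A$ accepts $T$, then it accepts $T'$,
and so $A$ does not recognize the complement of $L$.

Both patterns are equivalent to their padded versions.
Hence, for the Main Lemma it is enough to reproduce
every transfer between ports of $C_k$ as a transfer in $C'$.
A transfer from a port to itself can be made in the bottom or in the top copy of $C_k$.
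A transfer from the root to the leaf port is a transfer of $A^R$ in the opposite direction.
So only one case remains, and it is fixed for the next three sections:
\[
	(\qs,w_0)\to(\qf,w_k) \quad\text{in } C_k.
\]
A transfer from $\qs$ at the leaf port to $\qf$ at the root, in either pattern,
is called a \emph{crossing}.
The goal is to find a crossing of $C'$.

\section{A cycle of steps in the correct pattern}

First consider an automaton that can climb past any number of teeth without visiting them.

\begin{claim}\label{c:climb}
If some crossing of $C_k$ contains a configuration $(t,w_x)$ with $t\rel{\NE}t$,
then there is a crossing of $C'$.
\end{claim}
\begin{proof}
Reach $(t,w_x)$ in the bottom copy of $C_k$.
Repeat $t\rel{\NE}t$ up to the node $w_x$ of the top copy, and finish there.
\end{proof}

It is therefore assumed from now on that
\begin{equation}\label{e:assumption}
	\text{no crossing of $C_k$ contains a configuration $(t,w_x)$ with $t\rel{\NE}t$.}
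\end{equation}

Fix a shortest crossing of $C_k$.
It repeats no configuration, so it makes at most $nk$ visits to the nodes $v_1,\ldots,v_k$.
Its segment between two consecutive such visits, $(p,v_x)$ and $(q,v_{x+d})$,
is called a \emph{step} from $p$ to $q$ of \emph{pace} $d$.
A step either stays inside one element $\Delta_a$, or is a transfer in the skeleton.

\begin{claim}\label{c:cycle}
The fixed crossing visits some $(r,v_x)$ and, later, $(r,v_y)$ with the same state $r$ and with $y>x$.
\end{claim}
\begin{proof}
For each $j\in\{0,n,2n,\ldots,n^2\}$,
consider the segment that ends at the first visit to $w_{j+n}$
and begins at the last visit to $w_j$ before that.
It stays between these two nodes.
Suppose that it avoids $v_{j+1},\ldots,v_{j+n}$.
Then, by Lemma~\ref{l:path}, it can be replaced with transfers
$t_0\rel{\NE}t_1\rel{\NE}\cdots\rel{\NE}t_n$ through $w_j,\ldots,w_{j+n}$.
Two of these states coincide, and $\NE\NE\subseteq\up\NE=\NE$,
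which contradicts~\eqref{e:assumption}.

So each of these $n+1$ successive segments visits a node $v_x$ with $j<x\leqslant j+n$.
Choose one such visit in each segment; two of them are made in the same state.
\end{proof}

\section{Reproducing the steps in the faulty pattern}

The following claim takes the place of the shrinking and stretching
of steps in~\cite[Claims~5 and~6]{MO}.
Its case $d<0$ corresponds to~\cite[Lemma~8]{MO}.

\begin{claim}\label{c:step}
For every step of the fixed crossing, from $p$ to $q$ and of pace $d$,
there is an integer $d'$, with $d\leqslant d'<k$,
such that, whenever $x$ and $x+d'$ are in $\{1,\ldots,2N+k\}$,
one of the following holds in $C'$:
\begin{enumerate}
\item[I.] $(p,v_x)\to(q,v_{x+d'})$;
\item[II.] $x<N$ and $(p,v_x)\to(q,v_{x+d'+N})$.
\end{enumerate}
\end{claim}
\begin{proof}
\emph{Case $d=0$.}
Either the step stays inside $\Delta_a$, or $p\rel{\eps}q$ by Lemma~\ref{l:path}.
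In both cases it can be made at every $v_x$, and Condition~I holds with $d'=0$.

\medskip
\emph{Case $d<0$.}
By Lemmata~\ref{l:path} and~\ref{l:rules}(a,b),
the pair $(p,q)$ is in $\toL\SW^{|d|-1}\SE\subseteq\toL=\up\toL\down$.
Then, by Lemma~\ref{l:rules}(f,a),
\[
	p\rel{\up}t\rel{\toL}t'\rel{\down}q,
	\qquad\text{where } t\rel{\up}t \text{ and } t'\rel{\down}t'.
\]
If $t\rel{\NE}t$ and $t'\rel{\SE}t'$,
then $p\rel{\NE^i\toL\SE^j}q$ for all $i,j\geqslant0$.
In any binary tree, the path from a leaf to the preceding leaf has this form.
So Condition~I holds with $d'=-1$.

Otherwise, by Lemma~\ref{l:recurrent}(a,c),
either $t\rel{\toR\plug}t\rel{\toL}t'$ or $t\rel{\toL}t'\rel{\plug\toR}t'$.
By Lemma~\ref{l:rules}(c), $t\rel{\eps}t'$, and then $p\rel{\eps}q$.
So Condition~I holds with $d'=0$.

\medskip
\emph{Case $d>0$.}
Let $d'=d$.
By Lemmata~\ref{l:path} and~\ref{l:rules}(a),
the pair $(p,q)$ is in $\NW\NE^{d-1}\toR=\NW\up(\NE\up)^{d-1}\toR\down$.
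Then, by Lemma~\ref{l:rules}(f,a),
\[
	p\rel{\NW}t_1\rel{\NE}t_2\rel{\NE}\cdots\rel{\NE}t_d\rel{\toR}t'\rel{\down}q,
	\qquad\text{where } t_i\rel{\up}t_i \text{ and } t'\rel{\down}t'.
\]
These transfers can be used in the crossing instead of the step.
So~\eqref{e:assumption} rules out $t_i\rel{\NE}t_i$,
and Lemma~\ref{l:recurrent}(b) gives $t_i\rel{\NW}t_i$ for all $i$.
Also, $p\rel{\up}t_1$, and, by Lemma~\ref{l:recurrent}(d),
$t'\rel{R}t'$ for some $R\in\{\SW,\SE\}$.
After deleting the first $\up$ and the last $\down$ by Lemma~\ref{l:rules}(a), one has
\[
	(p,q)\in\NW^{i_1}\NE\,\NW^{i_2}\NE\cdots\NE\,\NW^{i_d}\,\toR\,R^j
	\qquad\text{for all } i_1,\ldots,i_d,j\geqslant0.
\]
By Lemma~\ref{l:path}, this has the following meaning in the skeleton of $C'$.
List, from the bottom up, the subtrees hanging to the right of the path from $v_x$ to the root.
From $(p,v_x)$, the automaton can reach, in the state $q$,
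the leftmost leaf (if $R=\SW$) or the rightmost leaf (if $R=\SE$)
of the $d$-th subtree in this list.

If $x\geqslant N$, the list consists of the single leaves $v_{x+1},\ldots,v_{2N+k}$,
and Condition~I holds.
If $x<N$, the list is
\[
	v_{x+1},\ \ldots,\ v_{N-1},\quad \text{the fault},\quad v_{2N+1},\ \ldots,\ v_{2N+k},
\]
where the fault has extreme leaves $v_N$ and $v_{2N}$.
As $d<k$, the $d$-th subtree exists,
and the leaf reached is $v_{x+d}$ or $v_{x+d+N}$.
\end{proof}

\section{How to cross the faulty pattern}

It remains to repeat the cycle from Claim~\ref{c:cycle}, with the new paces,
until the $2N$ extra leaves of $C'$ have been passed.

\begin{proof}[Proof of the Main Lemma]
By Claim~\ref{c:cycle}, the fixed crossing has $m\leqslant nk$ consecutive steps
through configurations $(r_0,v_{x_0}),\ldots,(r_m,v_{x_m})$,
with $r_m=r_0$ and $x_m>x_0$.
Let $d'_1,\ldots,d'_m$ be the numbers given for these steps by Claim~\ref{c:step},
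and let $s$ be their sum.
Since $x_j-x_{j-1}\leqslant d'_j<k$, one has $0<s\leqslant nk^2$, and so $s$ divides $N$.

Extend the sequences $r_j$ and $d'_j$ with period $m$.
Let $y_j=x_0+d'_1+\cdots+d'_j$ and $P=mN/s$. Then
\begin{equation}\label{e:period}
	r_{j+P}=r_j \qquad\text{and}\qquad y_{j+P}=y_j+N.
\end{equation}
The numbers $y_0,\ldots,y_{2P}$ lie in $\{1,\ldots,2N+k\}$.
Indeed, write $j=im+h$, with $0\leqslant i<2N/s$ and $0\leqslant h\leqslant m$.
Since no pace has been decreased,
\begin{align*}
	y_j&\geqslant y_{im}+(x_h-x_0)\geqslant x_h\geqslant1,\\
	y_j&\leqslant y_{(i+1)m}-(x_m-x_h)\leqslant x_0+2N-x_m+x_h<2N+k.
\end{align*}

Consider the configurations $c_j=(r_j,v_{y_j})$ in $C'$, for $0\leqslant j\leqslant2P$.
By Claim~\ref{c:step} and~\eqref{e:period}, for every $j<2P$,
either $c_j\to c_{j+1}$, or $y_j<N$ and $c_j\to c_{j+1+P}$.
In the latter case $j<P$, by~\eqref{e:period}, so that $j+1+P\leqslant2P$.
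Thus, from each of these configurations except the last, a later one can be reached.
Therefore,
\[
	(r_0,v_{x_0})=c_0\to c_{2P}=(r_0,v_{x_0+2N}).
\]

Now cut the fixed crossing of $C_k$ at $(r_0,v_{x_0})$.
Its first part, made in the bottom copy of $C_k$, leads from $\qs$ at the leaf port of $C'$ to $c_0$.
Its second part, made in the top copy, leads from $c_{2P}$ to $\qf$ at the root.
This gives a crossing of $C'$,
which proves the Main Lemma and Theorem~\ref{t:main}.
\end{proof}

\section{Unambiguous automata}

An NTWA is \emph{unambiguous} if it has at most one accepting computation on every tree.
The second result of~\cite{MO} follows from the Main Lemma by the argument given there,
which is recalled for completeness.

\begin{theorem}[Martynova and Okhotin~\cite{MO}]
No unambiguous tree-walking automaton recognizes $L$.
\end{theorem}
\begin{proof}
Let $A$ recognize $L$.
Let $T_{i,j}=b(P_i[P_j[\Delta_0]],b)$, where $P_0=C_k$ and $P_1=C'$.
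Of these four trees, only $T_{0,0}$ is outside $L$.
By the Main Lemma, an accepting computation on $T_{0,1}$ yields one on $T_{1,1}$,
in which every maximal stretch inside the upper $C'$ can be reproduced on $C_k$.
Similarly, $T_{1,0}$ yields an accepting computation on $T_{1,1}$
with this property for the lower $C'$.
If these two computations were the same,
both copies of $C'$ could be replaced with $C_k$, and $A$ would accept $T_{0,0}$.
So $T_{1,1}$ has two accepting computations.
\end{proof}

\section{Conclusion}

With a fault of suitable size,
the only error that a step can make is a multiple of the period,
and such an error needs no correction.
The price is a larger tree than in~\cite{MO}, which does not affect the result.

As noted in~\cite{MO}, Theorem~\ref{t:main} separates NTWA
both from deterministic tree-walking automata and from the regular tree languages,
because these two families are closed under complementation.
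Since no result of~\cite{BCdet,BCreg} has been assumed,
the argument above also gives a short route to the main theorems of those papers.
It does not answer the question raised in~\cite{MO}
of whether unambiguous tree-walking automata can be determinized.

\end{document}
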